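# One-loop amplitudes with two space-like gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that two auxiliary quark lines define one-loop amplitudes with two space-like gluons, for any number of final-state gluons and massless or massive quarks. To all orders in dimensional regularization, the dependence on the two large auxiliary momenta is an explicit factor times the tree-level amplitude and contains only single logarithms. The remainder follows from eikonal Feynman rules and explicit subtraction terms.

## 1 Introduction

In high-energy factorization [1], the production of jets or heavy quarks at central rapidity is initiated by two gluons that both carry transverse momentum. The tree-level amplitudes follow from Lipatov's effective action [2], or from the auxiliary parton method [3]. In the latter, each space-like gluon is replaced by an on-shell quark line whose momentum grows with a parameter $\Lambda$.

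At one loop, this method has been developed for a single space-like gluon. Van Hameren [4] showed, for massless loops, that the normalized amplitude grows at most as $\log^2\Lambda$ and can be treated with integrand methods. The precise dependence on $\Lambda$ was conjectured in [5] and confirmed for four processes in [6]. Within the effective action, single-logarithmic behavior has been established in examples [7].

With two space-like gluons, the loop results that I know of concern specific final states. The vertex for one gluon is known at one [8] and two loops [9]. The one-loop vertex for two gluons was obtained in $\mathcal N=4$ super Yang–Mills theory in [10], where factorization at higher multiplicity is conjectured. The proof of Reggeization at next-to-leading logarithmic accuracy [11] needs multi-parton vertices only at tree level.

This write-up determines the one-loop limit with two auxiliary quark lines for arbitrary multiplicity. The new difficulty comes from loops that run through both lines: they depend on both large parameters, and no single light-cone gauge simplifies them. I separate the loop integral into rapidity regions, as Fadin and Fiore did for Reggeon vertices [12], and use background gauge invariance to choose a gauge for each region.

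## 2 Amplitudes with two space-like gluons

Consider
$$q_1(P_1)+q_2(P_2)\to q_1(P_1')+q_2(P_2')+X .$$
The auxiliary quarks are massless and have two flavors that occur nowhere else. They are in arbitrary representations, with generators $T_i^a$ and Casimirs $C_i$. The state $X$ contains any number of gluons and massless or massive quarks. It may also contain photons or Higgs bosons coupled to these quarks. Only QCD corrections are considered, with the bare coupling $g$ and $D-2$ gluon polarizations in $D=4-2\varepsilon$ dimensions.

The space-like momenta are $k_i=P_i-P_i'=p_i+k_{iT}$, with $p_i^2=p_i\cdot k_{jT}=0$. Write $|k_i|^2=-k_{iT}^2>0$ and $s_0=2p_1\cdot p_2$. As in [4], take
$$P_1=\Lambda_1p_1+\beta_1k_{1T}+\frac{\beta_1^2|k_1|^2}{\Lambda_1s_0}\,p_2,\qquad \beta_1=\frac1{1+\sqrt{1-1/\Lambda_1}},\tag{1}$$
and likewise for $P_2$. The limit is $\Lambda_i=c_i\Lambda^{r_i}$ with $\Lambda\to\infty$, for any $c_i>0$ and any positive integers $r_i$. The momenta of $X$ and the $k_{iT}$ are fixed, physical and generic. This excludes a set of measure zero, made up of thresholds, soft and collinear configurations, accidental zeros of invariants, and the coplanar configurations met in Section 4.

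Tree graphs are generated by the perturbative solution of the field equations. Absorb $g$ in the gluon field and put $\Pi_\mu=i\partial_\mu+A_\mu$, so that
$$[\Pi^\mu,[\Pi_\mu,\Pi_\nu]]=J_\nu,\qquad J_\nu=g^2\sum_{\rm flavors}(\bar\psi\gamma_\nu T^a\psi)\,T^a .$$
Let $Y$ consist of the particles of $X$ together with line 2, counted as one element. Each subset $S\subset Y$ gives a plane wave $A_S$ that injects momentum $K_S$, and $K_Y=-k_1\equiv\kappa$.

For nonempty proper subsets, $p_1\cdot K_S\ne0$. Hence there is a gauge $G_1$ in which $p_1\cdot A_S=0$ for all of them. In this gauge only $A_Y$ couples to line 1 at leading power, and
$$\mathcal M^{(0)}_*\equiv\lim\frac{\mathcal M^{(0)}}{\Lambda_1\Lambda_2}=\lim\frac{2p_1\cdot A_Y}{\Lambda_2}.\tag{2}$$
The $p_1$-component of the field equation becomes
$$\kappa^2\,p_1\cdot A_Y+\sum_{S\sqcup S'=Y}(p_1\cdot K_{S'})\,[A_{S'}^\rho,A_{S\rho}]=p_1\cdot J_Y .\tag{3}$$

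The gauge $G_2$ is defined analogously. For the field generated by $X$ alone, the two gauges are related by the eikonal factor $\Omega=1+O(A)$ that solves $p_2\cdot\Pi\,\Omega=0$ in $G_1$. Define
$$\mathcal B_1(\delta)=\frac{4g^2s_0}{C_A|k_1|^2}\Big(\frac{\mu^2}{s_0}\Big)^{\delta}\,T_1^aT_1^b\otimes\Big[\Omega^{-1}\big(e^{i\pi\delta}T_2^aT_2^b-T_2^bT_2^a\big)\Omega\Big]_X ,\tag{4}$$
where $[\;]_X$ selects the term linear in every particle of $X$. Define $\mathcal B_2$ by $1\leftrightarrow2$. Since $T_1^aT_1^b\otimes[T_2^a,T_2^b]=-\frac12C_AT_1^c\otimes T_2^c$, the quantity $\mathcal B_1(0)$ is the part of (2) that the current of line 2 contributes through (3).

## 3 Background fields and expansion by regions

The one-loop amplitude is the background-field effective action evaluated on the tree-level solution. The gauge of that solution can be chosen freely [13]. In background Feynman gauge, integrating out the quark fluctuations leaves the gluon operator
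$$\Delta_{\mu\nu}=\Pi^2g_{\mu\nu}+2[\Pi_\mu,\Pi_\nu]+g^2\sum_{\rm flavors}\Big(\bar\psi\gamma_\mu T^a\frac1{\not\!\Pi-m}\gamma_\nu T^b\psi+\text{transposed}\Big).\tag{5}$$
Colorless background fields are implied in the quark propagator.

The graphs fall into classes $0$, $1$, $2$ and $12$, according to which auxiliary lines enter the loop. Each class is separately invariant under background gauge transformations. Class 0 includes ghost loops, closed quark loops, mass counterterms and wave-function factors. Its loop integrals do not depend on $\Lambda$.

Call the loop propagators on line 1 $a$-lines, those on line 2 $b$-lines, and all others $c$-lines. With momenta $\ell+q_j$ and masses $m_j$, every graph is a combination of integrals over $t_j>0$ of monomials times powers of $\mathcal U+\mathcal F-i0$, where
$$\mathcal U=\sum_jt_j,\qquad\mathcal F=\tfrac12\sum_{j,l}\mathsf Y_{jl}t_jt_l,\qquad \mathsf Y_{jl}=m_j^2+m_l^2-(q_j-q_l)^2 .$$
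An *initial form* of $\mathcal F$ is its leading part when the $t_j$ are scaled by powers of $\Lambda$. A *region* is a scaling normal to a lower facet of the Newton polytope of $\mathcal U+\mathcal F$.

I use the geometric expansion by regions [14] in the following form. Suppose that no initial form of $\mathcal F$ vanishes together with its gradient at positive $t$, and that the regulators give different regions different powers of $\Lambda$. Then the asymptotic series is the sum over regions of the integrals of the expanded integrand. The first condition excludes hidden regions [15].

Under these conditions the statement follows from sector decomposition [16]. Triangulate the normal fan of the Newton polyhedron in the variables $(t,1/\Lambda)$. In each sector the integrand is a monomial times a power of $f-i0$, with $f$ real analytic. By the first condition, near every zero of $f$, including those on the boundary, some $t_j\partial_jf$ is nonzero. After a smooth partition of unity, integration by parts at fixed $\Lambda$ therefore makes the integrand as smooth as desired without changing the monomial. Taylor's theorem then continues the Mellin transform in $\Lambda$. Its poles belong to the rays of the triangulation, and their residues are the integrals of the expanded integrand. These are scaleless unless the ray is normal to a facet.

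## 4 One-loop amplitudes with two space-like gluons

Define
$$w_i(\delta)=\frac{2g^2C_A}{(4\pi)^{2-\varepsilon}}\Big(\frac{\mu^2}{|k_i|^2}\Big)^{\varepsilon+\delta}\frac{\Gamma(1+\varepsilon+\delta)\,\Gamma^2(1-\varepsilon-\delta)}{(\varepsilon+\delta)\,\Gamma(1+\delta)\,\Gamma(1-2\varepsilon-2\delta)} .\tag{6}$$
Then $\omega_i=w_i(0)$ is the one-loop gluon Regge trajectory. The main result is the following.

> **0.** For every state $X$,
> $$\frac{\mathcal M^{(1)}}{\Lambda_1\Lambda_2}=(Z_1+Z_2)\,\mathcal M^{(0)}_*+\mathcal M^{(1)}_*+o(1),\tag{7}$$
> where $\mathcal M^{(1)}_*$ does not depend on $\Lambda_1,\Lambda_2$ and, with $\psi$ the digamma function,
> $$Z_i=\omega_i\left[\log\Lambda_i+\psi(1)-\psi(1-2\varepsilon)-\frac3{4(1-2\varepsilon)}-\Big(\frac{C_i}{2C_A}-\frac14\Big)\frac{2-\varepsilon+2\varepsilon^2}{\varepsilon(1-2\varepsilon)}\right].\tag{8}$$
> This holds for small $\varepsilon\neq0$ and at every order of the Laurent expansion in $\varepsilon$.

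In particular, no terms $\log^2\Lambda_i$, $\log\Lambda_1\log\Lambda_2$ or $\Lambda_i^{-\varepsilon}$ survive, and the relative rate of the two limits does not matter.

The remainder is
$$\mathcal M^{(1)}_*=\lim_{\delta_1,\delta_2\to0}\left\{\mathcal E+\sum_{i=1,2}w_i(\delta_i)\left[\frac{\mathcal M^{(0)}_*-\mathcal B_i(0)}{\delta_i}+\frac{\mathcal B_i(\delta_{3-i})}{\delta_i-\delta_{3-i}}\right]\right\}.\tag{9}$$
Here $\mathcal E$ is the sum of all one-loop graphs with eikonal rules for both auxiliary lines. If line $i$ enters the loop, it has in the gauge $G_i$ two vertices $2p_i^\mu T_i^a$ and the single linear propagator
$$\frac1{2p_i\cdot\ell+i0}\Big(\frac{\mu^2}{-2p_i\cdot\ell-i0}\Big)^{\delta_i}.\tag{10}$$

To prove this, express the loop segment of line $i$ in $G_i$. Multiply each of its propagators, with denominator $\mathcal D$, by $[\Lambda_i\mu^2/(-\mathcal D-i0)]^{\delta_i}$. Classes 1 and 2 are evaluated entirely in $G_1$ and $G_2$.

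In class 12, the $c$-lines may still be put in either gauge. The change inserts $\Lambda$-independent adjoint matrices, built from $\Omega$, at the ends of the segments. It does not affect the regulated sum.

### Regions

> **1.** Up to $1\leftrightarrow2$, the only regions are the following. The table gives the virtualities of the lines.

| Region | $a$-lines | $b$-lines | $c$-lines |
|---|---|---|---|
| $E$ | $\Lambda_1$ | $\Lambda_2$ | $1$ |
| $H_1$ | $\Lambda_1$ | $\Lambda_1\Lambda_2$ | $\Lambda_1$ |
| $H_{12}$ | $\Lambda_1\Lambda_2$ | $\Lambda_1\Lambda_2$ | $\Lambda_1\Lambda_2$ |
| $S_1$ | $1$ | $\Lambda_1\Lambda_2$ | $\Lambda_1$ |
| $C_1$ | one line: $1$ | $\Lambda_1\Lambda_2$ | two end gluons: $1$; others: $\Lambda_1$ |
| $C_1'$ | two outer lines: $1$; others: $\Lambda_1$ | none | one gluon: $1$ |

In $C_1$ and $C_1'$ both ends of the segment are *bare*. This means that only $P_1$, or only $P_1'$, enters there.

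The entries of $\mathsf Y$ scale as $\mathsf Y_{ac}\sim\Lambda_1$, $\mathsf Y_{bc}\sim\Lambda_2$ and $\mathsf Y_{ab}\sim\Lambda_1\Lambda_2$. The others are constant. The leading coefficient of $\mathsf Y_{ac}$ is $\pm2p_1\cdot K_S$. It is nonzero unless $a$ and $c$ meet at a bare end, where $\mathsf Y_{ac}=0$. Other entries vanish only on the diagonal, or between neighbors separated by one on-shell particle.

Call two lines *linked* if their entry is nonzero. Homogenize $\mathcal U+\mathcal F$ to $t_0\,\mathcal U+\mathcal F$, so that an extra node $0$ is linked to every line. Scale $t_j\propto\Lambda^{-v_j}$ with the leading terms of order one. Line $j$ then has virtuality $\Lambda^{v_j-v_0}$.

Put $x_a=v_a-r_1$, $x_b=v_b-r_2$, $x_c=v_c$ and $x_0=v_0$. The *weak* links require
$$x_0+x_a\ge-r_1,\qquad x_a+x_{a'}\ge-2r_1,$$
and likewise for $b$. All other links require $x_j+x_l\ge0$. A link is *tight* if equality holds. A region is a solution fixed by its tight links, so every connected component of the graph of tight links must contain an odd cycle.

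*Suppose $v_0=-h<0$.* All lines have $v_j\ge h$, so no $aa'$, $bb'$ or $cc'$ link is tight. A tight $ac$ link needs $x_a<0$ and a tight $bc$ link needs $x_b<0$. The $ab$ links forbid having both, so assume that no $bc$ link is tight.

Without node $0$ the graph is then bipartite. An odd cycle must run from $0$ to an $a$, on to a $c$ or a $b$, and back to $0$. This gives $2h=r_1$ or $2h=r_1+r_2$. Each $v_j$ equals its largest lower bound, which yields $H_1$ or $H_{12}$.

*Suppose $v_0\ge0$.* If no weak link is tight, the odd cycles force $x=0$, which is $E$. Otherwise let a weak link of line 1 be tight, and let $a^*$ have the smallest $x_a$. Then $x_{a^*}\le-r_1$, and every $b$ or $c$ linked to $a^*$ has $x\ge-x_{a^*}>0$.

In the variables $(v_0,v_a,x_b-r_1,x_c-r_1)$, the links $0a$, $aa'$, $ab$ and $ac$ all have right-hand side zero. If only these are tight, all the variables vanish, which is $S_1$. Any other tight link has an end $b$ or $c$ with $x\le0$. This must be a gluon $c^*$ that meets $a^*$ at a bare end. There are three possibilities.

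* **There is one $a$-line.** Then $x_a=-r_1-x_0<x_c$ for all $c$, so lines linked to $a$ are tight only to $a$. The only odd cycle is the triangle formed by $0$ and the two end gluons. This is $C_1$.
* **There are several $a$-lines, $c^*$ is the only $c$-line, and both ends are bare.** Then $x_{c^*}=-x_0$, and the inner $a$-lines are tight only to $c^*$. The odd cycle is the triangle formed by $0$ and the outer $a$-lines. This is $C_1'$.
* **Otherwise $c^*$ is linked to all $a\ne a^*$.** These lines and node $0$ have $x\ge-x_{c^*}\ge0$. The tight weak link then involves $a^*$ and gives $x_{a^*}<x_{c^*}$. Every tight link joins the unlinked pair $\{a^*,c^*\}$ to the rest, so there is no odd cycle.

This proves statement 1.

The regulators separate the regions of each graph. Region $E$ has no non-integer power of $\Lambda$, and the hard regions carry powers that involve $\varepsilon$ and differ among themselves. With $n_a$ $a$-lines and $n_b$ $b$-lines, $S_1$ and $C_1$ carry $\Lambda_1^{n_a\delta_1-n_b\delta_2}$. They never occur together, because $S_1$ needs an $aa'$ link. Region $C_1'$ carries $\Lambda_1^{2\delta_1}$ and occurs with $S_1$ only if $n_a>2$.

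The exponents also distinguish the sum of all $C_1$ and $S_1$ contributions from the rest of class 12. This sum can therefore be evaluated with the $c$-lines in $G_1$, and its mirror image with the $c$-lines in $G_2$.

> **2.** There are no hidden regions.

An initial form of $\mathcal F$ is a sum over tight links between lines, and its connected components can be treated separately. We must show that the rows of the corresponding matrix cannot all vanish on a positive vector $t$.

If an $aa'$ link is tight, then no $cc'$, $bc$ or $bb'$ link is. Such a link would need a gluon $c^*$ as above with $x_{c^*}\le x_{a^*}$. Then $x_{a'}\ge-x_{a^*}$ for all other $a'$, and no $aa'$ link could be tight.

Each component is therefore part of the limiting polynomial of $E$, $S_1$ or $S_2$. In that of $S_1$, a $b$-line has a row of one sign and can be discarded, and likewise for $S_2$. The remaining lines are either *slow*, with a quadratic propagator, or *fast*, with a propagator linear along $p_1$ or $p_2$. After the shifts above, all their links have right-hand side zero. So a component is either the restriction of the polynomial to a subset of lines, or it is bipartite with a negative side $M$ of mutually unlinked lines.

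Suppose $M$ contains only fast lines, of direction $p$. A line that is fast in the other direction has a row of one sign. The rest has the form $\pm\sum t_jt_l(u_j-u_l)$ with $u=2p\cdot q$. This is stationary only if all $u$ coincide, that is, if there are no links.

If $M$ contains a slow line, it contains at most that line and its two neighbors. When $M$ has one or three elements, the lines on the other side have a single link each, and their rows cannot vanish. When it has two, it is a *collinear pair*: two massless lines that share a light-like external momentum $e$ with positive fractions.

In the two cases left, the equations describe real on-shell lines, with fast lines parallel to $p_i$. Following Coleman and Norton [17], contract the other lines and orient each remaining line by its energy flow. All particles of $X$ are outgoing and the colored particles are stable, which gives three facts.

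* **(α)** A vertex from which both lines flow out (a source) either contains both $P_1$ and $P_2$, or is a collinear splitting of one $P_i$. This follows by contracting momentum conservation with $p_i$ and using $k_{iT}\ne0$.
* **(β)** At a vertex without an incoming $P_i$, where one line flows in and one flows out, the two lines are parallel.
* **(γ)** Two collinear pairs do not occur together at generic momenta, because the momentum flowing between them would have to lie in the plane of their two external legs. The exception is a slow line between two bare ends, and these three lines are mutually unlinked.

For a subset of lines, the equations give the Landau relation $\sum t_j\ell_j=0$, which is a sum of minimal positive relations. A minimal relation among three or more lines contains no parallel pair. By (α) it has just one source, hence one sink, and any third vertex contradicts (β). A one-line relation is a soft line, which is linked to no other on-shell line. A two-line relation is a threshold or a collinear pair. By (γ), the subset therefore has no links.

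If $M$ is a collinear pair, the rows of the other side put its lines on shell, and the rows of $M$ give $\sum t_j\,e\cdot\ell_j=0$. So two of these lines flow in opposite directions around the loop, and neither is parallel to $e$. Together with $M$ they form a box. If the box has one source, then by (α) and (β) three of its vertices need an incoming $P_i$, which is impossible. If it has two sources, both are collinear splittings, contrary to (γ). This proves statement 2.

### Power counting

> **3.** At leading power, only $E$, $C_1$, $C_2$ and the ordinary vertex corrections of the auxiliary lines contribute.

In $E$ the loop momentum is of order one, so the eikonal rules apply. In $G_i$, attachments of $A_S$ to line $i$ are suppressed. This leaves the rule (10) and the contribution $\Lambda_1\Lambda_2\,\mathcal E$.

In $H_1$, $S_1$, $C_1$ and $C_1'$ the loop momentum does not grow with $\Lambda_2$. Line 2, with $n$ propagators, has a numerator $O(\Lambda_2^{n+1})$ and a denominator of order $\Lambda_2^n$. These regions are thus at most linear in $\Lambda_2$, and it suffices to count powers of $\Lambda_1$.

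*Hard regions.* Let $Q^2=\Lambda_1$ or $\Lambda_1\Lambda_2$, and boost to a frame in which no momentum exceeds $Q$. Background spinors are then $O(Q^{1/2})$ and vector fields at most $O(Q)$. By dimensional analysis, a loop with $N_q$ quark legs is at most $O(Q^{4-N_q})$, up to regulator powers. The tree is of order $Q^2$, so $N_q\ge4$ is suppressed. This covers all of class 12.

For $N_q=2$ only gluon fields are attached. In $G_1$ every $A_S$ with $S\ne Y$ is $O(1)$ in this frame. It costs $1/Q$, whether it is attached to the loop or to line 1 outside it. At least two such fields are present, because graphs with the single field $A_Y$ have a $\Lambda$-independent $\mathcal F$ and no hard region.

*Region $S_1$.* The $b$- and $c$-lines form a chain that carries momentum $O(\Lambda_1)$ and begins and ends with a gluon. Gluon propagators are $O(1/\Lambda_1)$, gluon vertices are at most $O(\Lambda_1)$, and quark propagators are $O(1)$. The chain is therefore $O(1/\Lambda_1)$. This cancels the factor $\Lambda_1$ from the spinors, so the region is suppressed.

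*Region $C_1'$.* The three collinear lines and the external spinors are $O(1)$ in the frame where $P_1$ is. Boosting back gives a factor $\Lambda_1$ only for the projection $\not\!p_1V\!\not\!p_1$ of the Dirac matrix $V$ inserted between the outer $a$-lines. Inner propagators are proportional to $\not\!p_1$ at leading order, and $\not\!p_1\!\not\!\!A_S\!\not\!p_1=0$ for $S\ne Y$. So only $V=\not\!\!A_Y$ survives. This is the massless quark form factor with color factor $C_1-C_A/2$, and it gives the last term of (8).

### The collinear region

> **4.** In $C_1$, the graphs of classes 1 and 12 add up to a single triangle multiplying the tree-level amplitude.

Write $p=p_1$ and $n=p_2$. The first end gluon leaves line 1 with momentum $\ell\simeq Lp$, where $L=O(\Lambda_1)$. The second returns with $\ell+\kappa$. Let $V_{\mu\nu}$ be the sum of all insertions between them.

The same boost argument shows that the tensor contracted with $V_{\mu\nu}$ has a $p^\mu p^\nu$ part of order $\Lambda_1^2$. Its parts with one $p$ and one transverse index are $O(\Lambda_1)$, and the rest is $O(1)$. We therefore need $V_{\mu\nu}$ at $O(\Lambda_1)$, its mixed $p$–transverse components at $O(1)$, and $p^\mu p^\nu V_{\mu\nu}$ at $O(1/\Lambda_1)$.

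By (5), $V$ is a sum of products of gluon vertices and quark segments, separated by propagators $1/(2Lp\cdot K_S)$. In $G_1$ each block is $O(1)$, except for $2Lp\cdot A_Y\,g_{\mu\nu}$. A free hard quark propagator $S_0$ satisfies
$$\not\!p\,S_0,\ \ S_0\!\not\!p=O(1/\Lambda_1),\qquad\not\!p\,S_0\!\not\!p=\not\!p/L+O(1/\Lambda_1^2).$$
Hence only the following terms contribute.

* **One gluon vertex.** This gives $2Lp\cdot A_Y\,g_{\mu\nu}$ and the mixed components $2p^\mu[\Pi_\mu,\Pi_\nu]_Y=-2\kappa_\nu\,p\cdot A_Y$.
* **Two gluon vertices.** Since $p^\mu[\Pi_\mu,\Pi_\rho]_S=(p\cdot K_S)A_{S\rho}$ and $p\cdot K_{S'}=-p\cdot K_S$, their contribution to $p^\mu p^\nu V_{\mu\nu}$ is
$$\frac2L\sum(p\cdot K_{S'})\,A_{S'}\cdot A_S=\frac1L\sum(p\cdot K_{S'})\,[A^\rho_{S'},A_{S\rho}].$$
* **One quark propagator**, on line 2 or on a quark of $X$. With its transpose, this contributes $g^2\bar\psi\!\not\!p\,[T^a,T^b]\psi/L=-(p\cdot J_Y)^{ab}/L$ to the same component.

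By the field equation (3), the last two terms sum to $-\kappa^2p\cdot A_Y/L$. At vanishing regulators we thus have, for any multiplicity,
$$V_{\mu\nu}=\frac{p\cdot A_Y}{p\cdot n}\left[2n\cdot\ell\,g_{\mu\nu}+2(\kappa_\mu n_\nu-\kappa_\nu n_\mu)-\frac{\kappa^2n_\mu n_\nu}{n\cdot\ell}\right].\tag{11}$$
This is a form of Lipatov's gluon–gluon–Reggeon vertex [2]. The region gives
$$-ig^2\frac{C_A}2\,\mu^{2\varepsilon}\int\frac{d^D\ell}{(2\pi)^D}\,\frac{\bar u(P_1')\gamma^\mu(\not\!\!P_1-\not\!\ell)\gamma^\nu u(P_1)\,V_{\mu\nu}}{(P_1-\ell)^2\,\ell^2\,(\ell+\kappa)^2}.\tag{12}$$

Introduce Feynman parameters $z$ for the quark, and $(1-z)\xi$ and $(1-z)(1-\xi)$ for the gluons. With the shifted momentum $r$, the denominator is $r^2-(1-z)^2\xi(1-\xi)|k_1|^2$. Because $n^2=0$, a function of $n\cdot\ell$ alone is evaluated at $n\cdot\ell=z\,n\cdot P_1$. Relative to $\bar u\!\not\!n\,u$, the three terms of (11) give the numerators
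$$\frac{2(D-2)}D\,r^2,\qquad-2(1-z)|k_1|^2,\qquad2|k_1|^2\,\frac{1-z}z .$$
The first two integrate to $\omega_1/[4(1-2\varepsilon)]$ and $-\omega_1/(1-2\varepsilon)$ times the tree. Together they give the fourth term of (8).

Only the third numerator needs the regulators. In class 12, the $b$-line has denominator $\pm z\Lambda_1\Lambda_2s_0$ and supplies the factor $[\mu^2/(\mp z\Lambda_1s_0-i0)]^{\delta_2}$. With the color factors of the box and the crossed box, this turns $\mathcal B_1(0)$ into $(z\Lambda_1)^{-\delta_2}\mathcal B_1(\delta_2)$. Class 1 contains the rest of the tree, $\mathcal M^{(0)}_*-\mathcal B_1(0)$.

The coefficients $\mathcal M^{(0)}_*-\mathcal B_1(0)$ and $\mathcal B_1(\delta_2)$ are thus multiplied by
$$w_1(\delta_1)\,\Lambda_1^\eta\int_0^1dz\,z^{\eta-1}(1-z)^{-2\varepsilon-2\delta_1}=\frac{w_1(\delta_1)}\eta+\omega_1\big[\log\Lambda_1+\psi(1)-\psi(1-2\varepsilon)\big]+O(\delta),\tag{13}$$
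with $\eta=\delta_1$ and $\eta=\delta_1-\delta_2$ respectively. The pole terms are exactly those in (9). The other terms are holomorphic at $\delta=0$. There the two coefficients add up to $\mathcal M^{(0)}_*$, which gives the first three terms of (8). Region $C_2$ is the mirror image.

It remains to remove the regulators. At fixed small $\varepsilon\neq0$, the regulated amplitude is holomorphic near $\delta_1=\delta_2=0$. Divide it by $\Lambda_1\Lambda_2$ and subtract the holomorphic collinear terms just found. The difference tends to the braces in (9), uniformly on a small torus in $(\delta_1,\delta_2)$ that avoids the poles. By the maximum principle it converges inside the torus as well. So the limit (9) exists and (7) holds. Cauchy's formula on a small circle in $\varepsilon$ gives the same for each Laurent coefficient. This proves statement 0.

### The off-shell amplitude

> **5.** The part of $\mathcal M^{(1)}_*$ that is odd under quark–antiquark exchange on each auxiliary line equals $T_1^a\otimes T_2^b\,\mathcal A^{(1)ab}$. The amplitude $\mathcal A^{(1)ab}$ is gauge invariant and does not depend on the representations or helicities of the auxiliary quarks.

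The eikonal rules do not depend on helicity. In $G_i$, line $i$ carries one generator if it lies in a tree and two if it enters the loop. A change of gauge only multiplies these by adjoint matrices, and the same holds for (4). So (9) is at most quadratic in each $T_i$, with coefficients that do not depend on the representation.

An antiquark has generators $-T^{\mathsf T}$. Take half the difference between the quark amplitude and the transposed antiquark amplitude. This keeps $T^a$ and turns $T^aT^b$ into $\frac12[T^a,T^b]$, which proves the stated form. Gauge invariance is inherited from the on-shell amplitudes in (7).

A similar antisymmetrization was used in [6]. Up to the conventional factor $|k_1||k_2|/g^2$, $\mathcal A^{(1)ab}$ is the one-loop amplitude for $g^*g^*\to X$.

As a check, take $X$ empty, with fundamental quarks of $SU(N)$ and $n_f$ massless flavors. Put $|k|=|k_1|=|k_2|$, $\omega=\omega_1$ and $\alpha=\varepsilon\omega/(2N)$. Then $\mathcal E$ consists of the background-field gluon self-energy alone:
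$$\mathcal E=\alpha\,\frac{N(11-7\varepsilon)-2n_f(1-\varepsilon)}{\varepsilon(1-2\varepsilon)(3-2\varepsilon)}\,\mathcal M^{(0)}_* .$$
The odd part of the subtraction terms in (9) tends to $\{w_1'(0)+\omega[\log(s_0/\mu^2)-i\pi/2]\}\mathcal M^{(0)}_*$. With $s=\Lambda_1\Lambda_2s_0$, the odd part of (7), divided by the tree, becomes
$$\omega\Big[\log\frac s{|k|^2}-\frac{i\pi}2\Big]+2\alpha\Big[N\Big(-\frac1{\varepsilon^2}+\frac1{3\varepsilon}+\frac{13}{18}+\frac{\pi^2}2\Big)+\frac1N\Big(\frac1{\varepsilon^2}+\frac3{2\varepsilon}+4\Big)-n_f\Big(\frac1{3\varepsilon}+\frac59\Big)\Big]+O(\varepsilon).$$
This is the known Reggeized amplitude with the one-loop quark impact factor [18].

## 5 Summary

The auxiliary quark method defines one-loop amplitudes with two space-like gluons for arbitrary multiplicity, including massive quarks. The $\log^2\Lambda$ bound of [4], which concerned one space-like gluon, is extended to two and sharpened to the asymptotic formula (7), exact in $\varepsilon$. The finite amplitude (9) needs at most one linear denominator per auxiliary line and involves no large parameter. Auxiliary gluons, and the real radiation needed for a cross section, have not been treated here.
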